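\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,float,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{A Computer-Free Characterization of the Logarithmic Fekete Critical Configurations of at Most Six Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logarithmic Fekete problem asks for $n$ points on the unit sphere of $\R^d$ with the largest product of mutual distances. Armentano, Bentancur, Carrasco, Fiori, Vald\'es and Velasco determined and classified its critical configurations for $n\le 6$ and every $d$, by means of large Gr\"obner basis computations. We give a proof that can be checked by hand. In the main case, six points spanning $\R^3$, we show that a quadratic covariant of the associated binary sextic vanishes. Classical invariant theory then forces a symmetry, and the symmetric case is elementary. We also give a short proof of their theorem that the pentagonal bipyramid is the only critical configuration of seven points in $S^2$ with an antipodal pair.
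\end{abstract}

\section{Introduction}

Let $w_1,\dots,w_n$ be distinct points of the unit sphere $S^{d-1}\subset\R^d$, with $n,d\ge2$. The logarithmic Fekete problem is to maximize $\prod_{i<j}\|w_i-w_j\|^2$, that is, to minimize the energy
\begin{equation}\label{eq:energy}
E_{\log}(w)=-\sum_{i<j}\log\|w_i-w_j\|^2 .
\end{equation}
For large $n$, the search for nearly optimal configurations in $S^2$ is Smale's seventh problem \cite{smale}. For small $n$ one can ask for more: a list of all critical configurations, with the minima told apart from the saddles.

Armentano et al.\ \cite{source} obtained this list for $n\le6$. For six points they compute that a polynomial system has $938$ complex solutions, counted with multiplicity, and then find all of them. One of their Gr\"obner bases takes ten hours and 190~GB of memory. In this work we prove their theorem without a computer, and without counting solutions.

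The strategy is as follows. We sort configurations by their \emph{rank}, the dimension of their linear span. Ranks $2$, $n-2$ and $n-1$ take a few lines each, which leaves six points of rank three. We regard these as the roots of a binary sextic $f$, and show that a covariant $\Gamma_f$ of degree nine and order two vanishes. We never expand $\Gamma$. There are so few covariants of this kind that it is enough to know its derivative at the single form $z^5+1$. We conclude that the configuration is either a pentagonal pyramid or invariant under a half-turn. In the second case a direct calculation leaves only the octahedron and a triangular prism.

\section{Related work}

The minimizers for $n\le 6$ were known before \cite{source}, through work of Kolushov and Yudin \cite{ky}, Dragnev, Legg and Townsend \cite{dlt}, and Dragnev \cite{dragnev}. More recently, Kryvonos, Liehr and Taylor \cite{klt} found the minimizer for eight points in $S^2$, with computer assistance.

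For critical configurations, the closest work besides \cite{source} is that of Dragnev and Musin \cite{dm}, who treat rank $n-2$ for every $n$. The matrix $M$ below is theirs, up to sign. So are the statement of Proposition~\ref{prop:high}(b), which we reprove more briefly, and the row-sum estimates that we use for local minima. They also showed that degenerate configurations, and cones of rank $n-2$, are not local minima. The use of polynomials and differential operators to encode logarithmic equilibria goes back to Heine and Stieltjes \cite[\S\S6.7--6.8]{szego}. For six points of rank three, the only earlier classification we know is the computation in \cite{source}.

\medskip
\noindent\textbf{Contributions}
\medskip

The two main statements, Theorems~\ref{thm:main} and~\ref{thm:seven}, are those of \cite{source}. What is new is their proof, in particular the covariant $\Gamma$, the spectral bound of Lemma~\ref{lem:psd} and the argument for seven points. The only substantial result we quote is Theorem~\ref{thm:classical}, which is nineteenth-century invariant theory and does not concern energies. The non-real solutions listed in \cite{source} are not configurations on a sphere, and we neither need nor count them.

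\section{Formulation and algebraic tools}

\subsection{System of critical configurations}

Put $D_{ij}=1-w_i^Tw_j$ and $\kappa=(n-1)/n$. By Lagrange multipliers, a configuration is critical if and only if
\begin{equation}\label{eq:force}
\sum_{j\ne i}\frac{w_i-w_j}{D_{ij}}=(n-1)w_i\qquad\text{for all }i.
\end{equation}
The multiplier $n-1$ is found by taking the dot product with $w_i$. These equations do not involve $d$, and their sum gives $\sum w_i=0$.

Fix a critical configuration of rank $r$. Let $w^1,\dots,w^d\in\R^n$ be its coordinate vectors, and let
\[
U=\Big\{u\in\R^n:\ \sum u_i=0,\ \sum u_iw_i=0\Big\},\qquad \dim U=n-1-r.
\]
We have $D\one=n\one$ and $\ker D=U$. Indeed, $Du=0$ says that $\sum_j u_j=w_i^T\sum_j u_jw_j$ for all $i$, and summing over $i$ gives $\sum u_j=0$.

Let $Z$ be the symmetric matrix with $Z_{ij}=1/D_{ij}$ for $i\neq j$, and with its diagonal chosen so that $Z\one=(n-1)\one$. Then \eqref{eq:force} says that $Zw^\alpha=0$ for all $\alpha$. Hence
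\[
M=\kappa\one\one^T-Z
\]
vanishes on $U^\perp$ and has its image in $U$. Writing $\circ$ for the entrywise product, the definitions give
\begin{equation}\label{eq:MD}
M\circ D=I-\one\one^T+\kappa D,\qquad\text{so}\qquad (M\circ D)u=u\quad\text{for }u\in U.
\end{equation}

\begin{lemma}\label{lem:psd}
$M$ is positive semidefinite, and $u^TMu\ge\|u\|^2$ for $u\in U$.
\end{lemma}

\begin{proof}
For a unit vector $u\in U$, equation \eqref{eq:MD} gives
\[
1=u^TMu-\sum_\alpha(u\circ w^\alpha)^TM(u\circ w^\alpha),\qquad\text{and}\quad \sum_\alpha\|u\circ w^\alpha\|^2=1.
\]
If the least eigenvalue $\mu$ of $M$ were negative, a unit eigenvector for it would lie in $U$ and give $1\le\mu-\mu$. So $M\succeq0$, and the same identity gives $u^TMu\ge1$.
\end{proof}

\subsection{Cones and sums of simplices}

Let $T_k$ be the regular simplex with $k\ge2$ vertices, centred at the origin. We write $T_k\oplus T_l\oplus\cdots$ for a union of such simplices in mutually orthogonal subspaces. It is critical: for $w_i\in T_k$, its own simplex contributes $(k-1)w_i$ to \eqref{eq:force}, and the other points contribute $(n-k)w_i$.

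Given a configuration $w'$ of $n-1\ge2$ points and a unit vector $w_0$ orthogonal to them, the \emph{cone} $C(w')$ consists of $w_0$ and the points
\[
w_j=-\frac{1}{n-1}\,w_0+\frac{\sqrt{n(n-2)}}{n-1}\,w_j' .
\]
Here $D_{0j}=1/\kappa$ and $D_{ij}=\frac{n(n-2)}{(n-1)^2}D'_{ij}$. The component of \eqref{eq:force} at $w_j$ orthogonal to $w_0$ is equation \eqref{eq:force} for $w'$, and the remaining equations hold as soon as $\sum w_j'=0$. So $C(w')$ is critical if and only if $w'$ is.

\begin{proposition}\label{prop:high}
Consider a critical configuration of $n$ points.
\begin{enumerate}
\item[(a)] If its rank is $n-1$, it is $T_n$.
\item[(b)] If its rank is $n-2$, it is either $T_k\oplus T_{n-k}$ or the cone over a critical configuration of $n-1$ points of rank $n-3$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a) we have $U=0$, so $M=0$ and all distances are equal.

In (b), Lemma~\ref{lem:psd} gives $M=uu^T$, where $u$ spans $U$. If some $u_i=0$, then $D_{ij}=1/\kappa$ for all $j\ne i$, and the configuration is a cone with apex $w_i$. Otherwise \eqref{eq:MD} gives $D(u\circ u)=\one$. Then $u\circ u-\one/n$ lies in $\ker D=\R u$, so all $u_i$ are roots of one quadratic $x^2-\beta x-1/n$. Both roots occur, because $\sum u_i=0$, and they split the points into two classes.

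The entry $Z_{ij}=\kappa-u_iu_j$ is constant within each class. It equals $1$ across the classes, so these are orthogonal. Finally, each class has centroid $0$, since its indicator vector is a combination of $\one$ and $u$.
\end{proof}

\subsection{Stereographic coordinates}

To a point $(x,y,h)\in S^2$, of \emph{height} $h$, we attach $z=(x+\mathrm{i}y)/(1-h)\in\C\cup\{\infty\}$. Then $|z|^2=(1+h)/(1-h)$, and the antipode is $z^*=-1/\bar z$. Away from the poles, $\nu=1/(z-z^*)=\bar z/(1+|z|^2)$ satisfies
\begin{equation}\label{eq:affine}
2\,(\nu,\ \nu z,\ \nu z^*,\ \nu zz^*)=(x-\mathrm{i}y,\ 1+h,\ h-1,\ -x-\mathrm{i}y),
\end{equation}
and
\begin{equation}\label{eq:chord}
D_{jk}=\frac{2|z_j-z_k|^2}{(1+|z_j|^2)(1+|z_k|^2)}=2\nu_j\nu_k(z_j-z_k)(z_j^*-z_k^*).
\end{equation}

For any $n$ distinct points of the Riemann sphere, define the \emph{partner} $\hat z_j$ of $z_j$ as follows. Send $z_j$ to $\infty$ by a M\"obius map, take the centroid of the other points, and map it back. The result does not depend on the map chosen, so partners are M\"obius equivariant. If $f$ is a polynomial whose roots are the finite points, each one simple, then
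\begin{equation}\label{eq:partner}
\frac{n-1}{z_j-\hat z_j}=\sum_{k\ne j}\frac1{z_j-z_k}=\frac{f''(z_j)}{2f'(z_j)} .
\end{equation}
By the first expression in \eqref{eq:chord}, the energy has zero derivative in $z_j$ exactly when this sum equals $(n-1)\nu_j$. Hence \emph{a configuration is critical if and only if $\hat z_j=z_j^*$ for all $j$}. For $z_j\ne0,\infty$, we may multiply by $2z_j$ and write the condition as
\begin{equation}\label{eq:height}
\sum_{k\ne j}\frac{z_j+z_k}{z_j-z_k}=(n-1)h_j ,
\end{equation}
where a point $z_k=\infty$ contributes $-1$.

We shall also use $\eta=z/(1+h)=(x+\mathrm{i}y)/(1-h^2)$, which has $|\eta|^2=1/(1-h^2)$. Reflection in the equator preserves criticality, fixes $\eta$ and changes the sign of $h$.

\begin{lemma}\label{lem:mobius}
Let $n\ge3$.
\begin{enumerate}
\item[(a)] The regular $n$-gon is the only critical configuration of rank two.
\item[(b)] A M\"obius map that takes a critical configuration in $S^2$ onto a critical configuration is a rotation.
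\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put the points on the equator. Then \eqref{eq:height} says that $zf''-(n-1)f'$ vanishes at the $n$ roots of $f$. This polynomial has degree less than $n$, so the condition is that it be zero. Equivalently, $f$ is proportional to $z^n+\mathrm{const}$.

(b) The map $\gamma$ preserves partners, so $\gamma(z^*)=\gamma(z)^*$ holds at $n\ge3$ points, and hence everywhere. The M\"obius maps that commute with the antipodal map are the rotations.
\end{proof}

\subsection{Covariants of binary sextics}

Let $V_m$ be the space of complex polynomials of degree at most $m$, regarded as binary forms with the usual action of $SL_2(\C)$. Thus an element of $V_6$ of degree five has a root at $\infty$. A \emph{covariant} of degree $k$ and order $m$ is an equivariant homogeneous polynomial map $V_6\to V_m$ of degree $k$. An \emph{invariant} is a covariant of order zero.

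\begin{theorem}[Clebsch, Bolza]\label{thm:classical}
The algebra of covariants of the binary sextic has $26$ generators, all of even order. Those of order zero have degrees $2,4,6,10,15$, and those of order two have degrees $3,5,7,8,10,12$. Denote the first three of each kind by $A_2,A_4,A_6$ and $Y_3,Y_5,Y_7$. For a sextic $f$ with six distinct roots:
\begin{enumerate}
\item[(a)] $Y_3,Y_5,Y_7$ are linearly dependent at $f$ if and only if the roots of $f$ are M\"obius equivalent to those of some $z^6+\alpha z^4+\beta z^2+1$;
\item[(b)] $A_2,A_4,A_6$ all vanish at $f$ if and only if the roots of $f$ are M\"obius equivalent to those of $p_0=z^5+1$, including $\infty$.
\end{enumerate}
\end{theorem}

The generators are listed in \cite[p.~296]{clebsch}. Parts (a) and (b) are in \cite{bolza}; for modern accounts see \cite{mestre} and \cite{cq}. The determinant of $Y_3,Y_5,Y_7$ is the invariant of degree $15$.

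\section{Results for $n\le7$ points}

We call a critical configuration a \emph{saddle} if the Hessian of \eqref{eq:energy} takes both signs there. The \emph{prism} consists of two aligned equilateral triangles in $S^2$, at heights $\pm h$ with $h^2=(2\sqrt6-3)/5$.

\begin{theorem}\label{thm:main}
Let $2\le n\le6$ and $d\ge2$. Up to orthogonal maps and relabelling, the critical configurations of $n$ points in $S^{d-1}$ are exactly those of Table~\ref{tab:main} with rank $r\le d$. For $d=r$ their type is the one shown. For $d>r$ the simplex $T_n$ is the global minimum and all the others are saddles.
\end{theorem}

\begin{table}[H]
\centering
\caption{Critical configurations of at most six points.}\label{tab:main}
\begin{tabular}{cllcl}
\toprule
$n$ & Configuration & Name in \cite{source} & $r$ & Type for $d=r$\\
\midrule
any & $T_n$ & $(n-1)$-simplex & $n-1$ & global minimum\\
\midrule
4 & square $T_2\oplus T_2$ & Equator & 2 & global minimum\\
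\midrule
5 & regular pentagon & Equator & 2 & global minimum\\
 & $T_2\oplus T_3$ & 1:3:1 & 3 & global minimum\\
 & $C(\text{square})$ & 1:4 & 3 & saddle\\
\midrule
6 & regular hexagon & Equator & 2 & global minimum\\
 & octahedron $T_2\oplus T_2\oplus T_2$ & 1:4:1 & 3 & global minimum\\
 & prism & 3:3 & 3 & saddle\\
 & $C(\text{pentagon})$ & 1:5 & 3 & saddle\\
 & $T_3\oplus T_3$ & Real 4 & 4 & global minimum\\
 & $T_2\oplus T_4$ & Real 1 & 4 & local, not global, minimum\\
 & $C(T_2\oplus T_3)$ & Real 3 & 4 & saddle\\
 & $C(C(\text{square}))$ & Real 2 & 4 & saddle\\
\bottomrule
\end{tabular}
\end{table}

All these configurations are critical. We have seen this for polygons, sums and cones. For the prism, whose points are the cube roots of $\rho^{\pm3}$ with $\rho^2=(1+h)/(1-h)$, equation \eqref{eq:height} reads $3(\rho^6+1)/(\rho^6-1)=5h$. This is $5h^4+6h^2-3=0$, which holds.

\subsection{Four and five points}

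Rank one occurs only for $n=2$. For $3\le n\le5$ the rank is therefore $2$, $n-2$ or $n-1$. Lemma~\ref{lem:mobius}(a) and Proposition~\ref{prop:high}, applied for increasing $n$, give the entries of Table~\ref{tab:main} and no others.

\subsection{Six points}

The same two results settle ranks $2$, $4$ and $5$. It remains to treat rank three.

\subsubsection{A quadratic covariant}

We build $\Gamma$ from two simpler objects. Write $e_k=z^k$, and identify $\alpha\wedge\beta\in\Lambda^2V_3$ with the polynomial $\alpha(x)\beta(y)-\beta(x)\alpha(y)$.

For $f=\sum\binom6k f_kz^{6-k}$, take $A_2=f_0f_6-6f_1f_5+15f_2f_4-10f_3^2$ and
\[
Q(x,y)=q_0x^2y^2+q_1xy(x+y)+q_2(x^2+4xy+y^2)+q_3(x+y)+q_4,
\]
where
\begin{gather*}
q_0=f_0f_4-4f_1f_3+3f_2^2,\qquad q_1=f_0f_5-3f_1f_4+2f_2f_3,\qquad 6q_2=f_0f_6-9f_2f_4+8f_3^2,\\
q_3=f_1f_6-3f_2f_5+2f_3f_4,\qquad q_4=f_2f_6-4f_3f_5+3f_4^2 .
\end{gather*}
This $Q$ is the polarization of the classical quartic covariant $(f,f)_4$, up to a scalar. Hence our first object,
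\[
R_f(x,y)=-(x-y)\big[\,30\,Q(x,y)+4A_2\,(x-y)^2\,\big]\in\Lambda^2V_3,
\]
is equivariant and quadratic in $f$. For the normal form
\begin{equation}\label{eq:normal}
p=z^5+az^3+bz^2+cz+\delta
\end{equation}
we get $q_0=-a/30$, $q_1=-b/30$, $q_2=a^2/300$ and $A_2=-c/6-a^2/40$. For $p_0$, only $q_3=1/6$ is nonzero. Therefore
\begin{equation}\label{eq:Rp}
R_p\equiv e_3\wedge\big(ae_2+be_1+\tfrac23ce_0\big)\pmod{\Lambda^2V_2},\qquad R_{p_0}=-5\,e_2\wedge e_0 .
\end{equation}

\begin{lemma}\label{lem:R}
If $f$ has six distinct finite roots with finite partners, then for $j\ne k$
\[
\frac{(z_j-z_k)R_f(z_j,z_k)}{f'(z_j)f'(z_k)}=1-\frac53\,\frac{(z_j-z_k)(\hat z_j-\hat z_k)}{(z_j-\hat z_j)(z_k-\hat z_k)} .
\]
\end{lemma}

\begin{proof}
Both sides are unchanged by scaling $f$ and by M\"obius maps. The right side involves only a cross-ratio, and on the left $f'$ transforms at a root like a quartic. So we may check the identity at $z_j=\infty$ and $\hat z_j=0$, where $f$ has the form \eqref{eq:normal}. Put $y=z_k$.

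Letting $z_j\to\infty$ in $f=(1-z/z_j)p$, we have $f'(z_j)\sim-z_j^4$. By \eqref{eq:Rp} the left side tends to $-(ay^2+by+\frac23c)/p'(y)$. By \eqref{eq:partner} the right side becomes
\[
1-\frac53\Big(1-\frac{yp''(y)}{10p'(y)}\Big)=\frac{yp''(y)-4p'(y)}{6p'(y)},
\]
which is the same.
\end{proof}

For the second object, suppose that $f$ has distinct roots. Let $\mathcal P_f$ be the space of forms
\[
P(z,t)=\alpha(z)+t\beta(z)\in V_3\otimes V_1
\]
that vanish at the six points $(z_j,\hat z_j)$. We describe it by equations that are linear in $f$. The Clebsch--Gordan decomposition writes $P=g+(t-z)(g'/4+\ell)$, with $g\in V_4$ and $\ell\in V_2$. For $\gamma\in\C$ put
\[
\mathcal L_f(P,\gamma)=\big(gf''-\tfrac52g'f'+\tfrac52g''f\big)-10\,(\ell f'-3\ell'f)+\gamma f .
\]
The two brackets are multiples of the transvectants $(g,f)_2$ and $(\ell,f)_1$. So $\mathcal L_f$ is a map from a $9$-dimensional space to $V_6$, equivariant and linear in $f$. By \eqref{eq:partner},
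\[
\mathcal L_f(P,\gamma)(z_j)=\frac{10f'(z_j)}{z_j-\hat z_j}\,P(z_j,\hat z_j).
\]
A sextic that vanishes at all the $z_j$ is a multiple of $f$. Hence $(P,\gamma)\mapsto P$ identifies $\ker\mathcal L_f$ with $\mathcal P_f$. By equivariance this remains true when a root or a partner is infinite.

The $7\times7$ minors of $\mathcal L_f$ therefore define an equivariant polynomial map $f\mapsto\Pi_f\in\Lambda^2(V_3\otimes V_1)$ of degree seven. If $\mathcal P_f$ has a basis $P_1,P_2$, then $\Pi_f$ is a nonzero multiple of $P_1\wedge P_2$. If $\dim\mathcal P_f>2$, then $\Pi_f=0$. Evaluating both factors at $t$ gives $\Pi_f(t)\in\Lambda^2V_3$, and we set
\[
\Gamma_f(t)=R_f\wedge\Pi_f(t)\in\Lambda^4V_3\cong\C .
\]
This is a covariant of degree $9$ and order $2$.

\begin{proposition}\label{prop:vanish}
If the roots of $f$ form a critical configuration of rank three, then $\Gamma_f=0$.
\end{proposition}

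\begin{proof}
Rotate so that no point is a pole. Since $\dim U=2$, Lemma~\ref{lem:psd} gives a basis $u^1,u^2$ of $U$ with $M=\sum_s u^s(u^s)^T$. For $s=1,2$, let $\alpha_s,\beta_s\in V_5$ interpolate the values
\[
\beta_s(z_j)=u^s_j\,\nu_j\,f'(z_j),\qquad \alpha_s(z_j)=-z_j^*\,\beta_s(z_j).
\]
By Lagrange's formula, the interpolant of values $v_j$ lies in $V_3$ when $\sum v_j/f'(z_j)$ and $\sum v_jz_j/f'(z_j)$ both vanish. Here they do vanish, because the four functions in \eqref{eq:affine} are affine in the point and $u^s\in U$. As $\hat z_j=z_j^*$, the forms $P_s=\alpha_s+t\beta_s$ are two independent elements of $\mathcal P_f$. So $\Pi_f$ is a multiple of $P_1\wedge P_2$, possibly zero.

By \eqref{eq:chord} and \eqref{eq:MD}, the right side of Lemma~\ref{lem:R} equals $1-\kappa D_{jk}=-M_{jk}D_{jk}$. Using \eqref{eq:chord} again,
\[
R_f(z_j,z_k)=-2M_{jk}\,\nu_j\nu_k\,f'(z_j)f'(z_k)\,(z_j^*-z_k^*)=2\sum_s(\alpha_s\wedge\beta_s)(z_j,z_k).
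\]
This also holds for $j=k$. Polynomials of bidegree $(3,3)$ that agree on a $6\times6$ grid are equal, so $R_f=2(\alpha_1\wedge\beta_1+\alpha_2\wedge\beta_2)$. Since $\alpha_s\wedge\beta_s\wedge P_s(\cdot,t)=0$, we obtain $R_f\wedge P_1(\cdot,t)\wedge P_2(\cdot,t)=0$.
\end{proof}

\subsubsection{The zeros of the covariant}

\begin{lemma}\label{lem:rank}
The differential of $f\mapsto\Gamma_f$ at $p_0$ has rank three.
\end{lemma}

\begin{proof}
Take $p$ as in \eqref{eq:normal}, with $\delta=1$ and $a,b,c$ small. Write $\alpha_k,\beta_k$ for the coefficients of $z^k$ in the two parts of $P=\alpha+t\beta\in\mathcal P_p$. The partner of $\infty$ is $0$, so $\alpha_3=0$.

At $p_0$, the finite roots have $\hat z_j=-\frac32z_j$. The quartic $P(z,-\frac32z)$ then has five roots, so $3z+2t$ divides $P$. As $\alpha_3=0$, the space $\mathcal P_{p_0}$ has the basis
\[
P_1=3e_1+2te_0,\qquad P_2=3e_2+2te_1 .
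\]
Thus $\mathcal L_{p_0}$ is onto. The basis extends holomorphically to nearby $p$, and $\Pi_p$ is a nonvanishing holomorphic multiple of $P_1\wedge P_2$.

By \eqref{eq:partner}, each $P_s$ satisfies $\alpha p''-\beta(10p'-zp'')=\lambda p$ for some $\lambda\in V_2$. That is,
\[
\alpha\,(20z^3+6az+2b)-\beta\,(30z^4+24az^2+18bz+10c)=\lambda p ,
\]
and $\lambda=0$ at $p_0$. Comparing the coefficients of $z^7$ and of $z^2$ gives, to first order in $a,b,c$,
\[
-30\beta_3=\lambda_2=6a\alpha_1+2b\alpha_2-24a\beta_0-18b\beta_1-10c\beta_2 .
\]
So, to first order, the $e_3$-component of $P_1$ is $at$ and that of $P_2$ is $bt$.

Every nonzero term of $R_p\wedge P_1\wedge P_2$ contains $e_3$ exactly once, and all $e_3$-components vanish at $p_0$. The other factors may therefore be evaluated at $p_0$, where $P_1\wedge P_2=9e_1\wedge e_2+6te_0\wedge e_2+4t^2e_0\wedge e_1$. We take $e_3$ in turn from $R_p$, from $P_1$ and from $P_2$, and use \eqref{eq:Rp}. The linear part, as a multiple of $e_3\wedge e_0\wedge e_1\wedge e_2$, is
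\[
(4at^2-6bt+6c)-10at^2+15bt=-6at^2+9bt+6c .
\]
This has rank three as a function of $(a,b,c)$.
\end{proof}

\begin{proposition}\label{prop:symmetry}
A critical configuration of six points of rank three is either $C(\text{pentagon})$, or invariant under a half-turn that fixes none of its points.
\end{proposition}

\begin{proof}
By the list of generators in Theorem~\ref{thm:classical}, a covariant of degree $9$ and order $2$ has the form $\Gamma=I_6Y_3+I_4Y_5+I_2Y_7$, where
\[
I_2=c_1A_2,\qquad I_4=c_2A_4+c_4A_2^2,\qquad I_6=c_3A_6+c_5A_2A_4+c_6A_2^3
\]
for some constants $c_i$. At $p_0$ all the $A_k$ vanish, so there
\[
d\Gamma=c_3\,dA_6\,Y_3+c_2\,dA_4\,Y_5+c_1\,dA_2\,Y_7 .
\]
Lemma~\ref{lem:rank} forces $c_1c_2c_3\ne0$.

Let $f$ be the sextic of the configuration, so that $\Gamma_f=0$ by Proposition~\ref{prop:vanish}. If $Y_3,Y_5,Y_7$ are independent at $f$, then $I_2=I_4=I_6=0$ at $f$, and hence $A_2=A_4=A_6=0$. By Theorem~\ref{thm:classical}(b), the configuration is M\"obius equivalent to $C(\text{pentagon})$. By Lemma~\ref{lem:mobius}(b), it is congruent to it.

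Otherwise, Theorem~\ref{thm:classical}(a) gives a M\"obius involution that permutes the six points and fixes none of them. By Lemma~\ref{lem:mobius}(b) it is a rotation.
\end{proof}

\subsubsection{Configurations with a half-turn}

\begin{proposition}\label{prop:half}
A critical configuration of six points of rank three, invariant under a half-turn that fixes none of its points, is the octahedron or the prism.
\end{proposition}

\begin{proof}
Make the axis vertical, so that the points are $\pm z_1,\pm z_2,\pm z_3$. Their heights satisfy $h_1+h_2+h_3=0$. With $t_j=z_j^2$, equation \eqref{eq:height} becomes
\[
2\sum_{k\ne j}\frac{t_j+t_k}{t_j-t_k}=5h_j,\qquad j=1,2,3 .
\]
Multiplying by $t_j$ and summing gives $\sum(5h_j-4)t_j=0$. In terms of $\varepsilon_j=\eta_j^2$, which has modulus $1/(1-h_j^2)$, this is
\begin{equation}\label{eq:half}
\sum\varepsilon_j(5h_j-4)(1+h_j)^2=0 .
\end{equation}
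By reflection in the equator, the odd and even parts vanish separately:
\begin{equation}\label{eq:half2}
\sum\varepsilon_j(5h_j^3-3h_j)=0,\qquad\sum\varepsilon_j(3h_j^2-2)=0 .
\end{equation}

\emph{Case 1: the $\varepsilon_j$ lie on a line through $0$.} They do not lie on a ray, since the rank is three. After rotating and relabelling, $\varepsilon_1,\varepsilon_2>0>\varepsilon_3$. Put $s=h_1+h_2=-h_3$. Since $(5h-4)(1+h)/(1-h)=2/(1-h)-5h-6$, equation \eqref{eq:half} reads
\[
\frac1{1-h_1}+\frac1{1-h_2}=3+5s+\frac1{1+s},\qquad\text{so}\qquad 1+h_1h_2=\frac{2+5s+7s^2+5s^3}{4+8s+5s^2}.
\]
By reflection, the last formula also holds with $-s$ in place of $s$. Equating the two values gives $s(25s^4-11s^2+4)=0$, whose only real root is $s=0$. So $h_3=0$ and $h_1=-h_2=\pm1/\sqrt2$. This is the octahedron.

\emph{Case 2: the $\varepsilon_j$ span $\C$ over $\R$.} Then the two real relations \eqref{eq:half2} are proportional. The second is nontrivial, since $\sum h_j=0$. So there is a real $\lambda$ with
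\[
5h_j^3-3h_j=\lambda(3h_j^2-2),\qquad j=1,2,3.
\]
If the $h_j$ are distinct, they are the three roots of this cubic. Their sum is zero, so $\lambda=0$ and the heights are $0,\pm\sqrt{3/5}$. The terms of the second relation then have moduli $2,\frac12,\frac12$, which is impossible. If the $h_j$ are all equal, they vanish and the rank is two.

So the heights are $h,h,-2h$ with $h\ne0$. Eliminating $\lambda$ gives $10h^4-8h^2+1=0$, and $4h^2<1$ selects $h^2=(4-\sqrt6)/10$. The terms of the second relation now have known nonzero moduli, and they are the sides of a triangle. This determines the $\varepsilon_j$ up to a common rotation and conjugation. Hence Case 2 contains at most one configuration, up to congruence. The prism satisfies the hypotheses and is not the octahedron, so it is that configuration.
\end{proof}

Propositions~\ref{prop:symmetry} and~\ref{prop:half} show that Table~\ref{tab:main} is complete.

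\subsection{Classification of critical configurations}

Move each point $w_i$ of a critical configuration along a great circle with velocity $\xi_i\perp w_i$, and put $y_{ij}=\xi_i^Tw_j+\xi_j^Tw_i$. Differentiating \eqref{eq:energy} twice, and using $\sum_{j\ne i}Z_{ij}w_i^Tw_j=-Z_{ii}$, we obtain the Hessian
\begin{equation}\label{eq:hess}
H(\xi)=\sum_{i<j}Z_{ij}^2y_{ij}^2+\sum_{i,j}Z_{ij}\,\xi_i^T\xi_j,\qquad Z=\kappa\one\one^T-M .
\end{equation}

\emph{A positive direction always exists.} Take a unit vector $e\neq\pm w_1$, and put $\ell_i=e^Tw_i$ and $\xi_i=e-\ell_iw_i$. Then $y_{ij}=(\ell_i+\ell_j)D_{ij}$ and $\xi_i^T\xi_j=1-\ell_i^2-\ell_j^2+\ell_i\ell_j(1-D_{ij})$. The two sums in \eqref{eq:hess} equal $(n-2)\|\ell\|^2$ and $n(n-1)-(2n-3)\|\ell\|^2$. Hence $H=(n-1)(n-\|\ell\|^2)>0$, and one negative direction is enough to prove that a configuration is a saddle.

\emph{If $d>r$, every configuration other than $T_n$ is a saddle.} Take a unit vector $u\in U$, a unit vector $e$ orthogonal to all the points, and $\xi_i=u_ie$. Then $H=-u^TMu<0$ by Lemma~\ref{lem:psd}.

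\emph{Every cone other than $T_n$ is a saddle.} Let $w_0$ be the apex, and put $x=-1/(n-1)$. Take a unit eigenvector $u\in U$ of $M$, with eigenvalue $\mu\ge1$. The row of $M$ indexed by $0$ vanishes, so $u_0=0$. Put $\xi_i=u_i(w_0-xw_i)$. Then $\sum\xi_i=0$, and for distinct $i,j\ne0$ we have $Z_{0j}y_{0j}=(1+x)u_j$ and $Z_{ij}y_{ij}=x(u_i+u_j)$. Also $\xi_i^T\xi_j=u_iu_j(1-x^2-x^2D_{ij})$ for all $i,j$. By \eqref{eq:MD},
\[
H=(1+x)^2+(n-3)x^2-\mu(1-x^2)+x^2\le nx^2+2x=-\frac{n-2}{(n-1)^2}<0 .
\]

\emph{The prism is a saddle.} Rotate one triangle by an angle $\theta$ about the vertical axis. Up to a constant, the energy is $-3\log|\rho^6e^{3\mathrm{i}\theta}-1|^2$. Its second derivative at $\theta=0$ is negative.

\emph{If $d=r$, every sum of simplices is a local minimum.} Let $A,B$ run over the simplices, of sizes $k_A,k_B$. Put $\sigma_A=\sum_{i\in A}\xi_i$, and let $\sigma_{AB}$ be its projection onto the span of $B$. Here $Z=\one\one^T-\sum_A\one_A\one_A^T/k_A$, so
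\[
H\ge\sum_{i<j}Z_{ij}^2y_{ij}^2-\sum_{A,B}\frac{\|\sigma_{AB}\|^2}{k_A}.
\]
For $j\in B$, the column sums $s_j=\sum_{i\in A}y_{ij}=\sigma_A^Tw_j$ satisfy
\[
\sum_{j\in B}s_j=0,\qquad\sum_{j\in B}s_j^2=\frac{k_B}{k_B-1}\|\sigma_{AB}\|^2 .
\]
If $A\ne B$, the $A\times B$ block of $(y_{ij})$ has total sum zero. Its projections onto the arrays with constant columns and with constant rows are then orthogonal. As $Z_{ij}=1$ on this block,
\[
\frac{\|\sigma_{AB}\|^2}{k_A}+\frac{\|\sigma_{BA}\|^2}{k_B}\le\kappa\sum_{i\in A,\,j\in B}Z_{ij}^2y_{ij}^2 .
\]
If $A=B$ has size $k$, then $\sum s_j^2=\sum_{i<j}y_{ij}(s_i+s_j)$ and $\sum_{i<j}(s_i+s_j)^2=(k-2)\sum s_j^2$, with all indices in $A$. By Cauchy--Schwarz, $\sum s_j^2\le(k-2)\sum_{i<j}y_{ij}^2$. As $Z_{ij}=(k-1)/k$ on this block,
\[
\frac{\|\sigma_{AA}\|^2}{k}\le\frac{k-2}{k-1}\sum_{i<j\text{ in }A}Z_{ij}^2y_{ij}^2\le\kappa\sum_{i<j\text{ in }A}Z_{ij}^2y_{ij}^2 .
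\]
Altogether $H\ge\frac1n\sum_{i<j}Z_{ij}^2y_{ij}^2$. If all $y_{ij}$ vanish, then $w_i\mapsto\xi_i$ extends to a skew-symmetric linear map, because the points span $\R^d$. So $H$ is positive definite transversally to the orbit of the orthogonal group, and the configuration is a local minimum.

\emph{Global minima.} The energy tends to $+\infty$ at collisions. Its minimum is therefore attained at a critical configuration that is not a saddle. The above leaves exactly one candidate for each pair $(n,d)$ other than $(6,4)$. In that case $\prod_{i<j}D_{ij}$ equals $(3/2)^6>11.3$ for $T_3\oplus T_3$, and $2(4/3)^6<11.3$ for $T_2\oplus T_4$. This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Seven points}

A \emph{dipole} is a pair of antipodal points. The configuration 1:5:1 consists of the two poles and a regular pentagon on the equator.

\begin{theorem}\label{thm:seven}
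Up to rotation, 1:5:1 is the only critical configuration of seven points in $S^2$ that contains a dipole.
\end{theorem}

\begin{proof}
Put the dipole at $0$ and $\infty$, and let $z_1,\dots,z_5$ be the other points. The critical equations are
\[
\sum z_j=0,\qquad\sum\frac1{z_j}=0,\qquad\sum_{k\ne j}\frac{z_j+z_k}{z_j-z_k}=6h_j ,
\]
with indices from $1$ to $5$. They hold for 1:5:1. In general the first two give $p=\prod(z-z_j)=z^5+az^3+bz^2+\delta$. The third then reads $z_jp''(z_j)/p'(z_j)-4=6h_j$, that is,
\begin{equation}\label{eq:seven}
h_j(5z_j^3+3az_j+2b)+az_j+b=0 .
\end{equation}
Multiplying the third equation by $z_j$ or $z_j^2$ and summing gives $\sum h_jz_j=0$ and $\sum(2h_j-1)z_j^2=0$. We substitute $z_j=\eta_j(1+h_j)$ in these two relations and in $\sum z_j=0$, and separate odd and even parts by reflection:
\begin{gather}
\sum\eta_j=\sum\eta_jh_j=\sum\eta_jh_j^2=0,\label{eq:lin}\\
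\sum\eta_j^2h_j^3=\sum\eta_j^2(3h_j^2-1)=0.\label{eq:quad}
\end{gather}
We now distinguish cases by the number of distinct heights among $h_1,\dots,h_5$.

\emph{One height.} It is zero, since the centroid is zero. Then \eqref{eq:seven} gives $a=b=0$, which is 1:5:1.

\emph{Two or three heights.} By \eqref{eq:lin}, the $\eta_j$ at each height sum to zero. They are nonzero and have equal moduli, so they form a pair $\pm\eta_1$ and an equilateral triangle. The triangle contributes nothing to \eqref{eq:quad}. Hence $h_1^3=3h_1^2-1=0$, which is absurd.

\emph{Five heights.} Put $G(h)=\prod(h-h_j)$. The solutions of \eqref{eq:lin} are $\eta_j=L(h_j)/G'(h_j)$, with $L$ a complex polynomial of degree at most one. If $L$ and $\bar L$ were proportional, all seven points would lie on a great circle. They would form a regular heptagon, which has no dipole. So $L^2$, $L\bar L$ and $\bar L^2$ span $V_2$.

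Choose a nonzero real combination $\omega=\lambda h^3+\mu(3h^2-1)$ with $\sum\omega(h_j)|\eta_j|^2=0$. Together with \eqref{eq:quad} and its conjugate, this gives
\[
\sum_j\frac{\omega(h_j)\,q(h_j)}{G'(h_j)^2}=0\qquad\text{for all }q\in V_2 .
\]
Now $\omega$ has at most two distinct zeros in $(-1,1)$. This is clear if $\mu=0$. Otherwise their reciprocals solve $v^3-3v=\lambda/\mu$, and $v^3-3v$ is strictly monotone on each of $v>1$ and $v<-1$. Choose a real $q\in V_2$ that vanishes exactly where $\omega$ changes sign in $(-1,1)$, and has $q\omega\ge0$ on that interval. The sum is then positive, a contradiction.

\emph{Four heights.} Say $h_1=h_2=h$. By \eqref{eq:lin}, the vector $(\eta_1+\eta_2,\eta_3,\eta_4,\eta_5)$ is a complex multiple of a real vector with no zero entry. After a rotation, $z_3,z_4,z_5$ and $\sigma=z_1+z_2\ne0$ are real. Since $|z_1|=|z_2|$, we get $z_2=\bar z_1$. Put $m=z_1z_2=(1+h)/(1-h)$. As $p$ has no terms in $z^4$ or $z$, there is a $\tau$ with
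\[
p=(z^2-\sigma z+m)\,q(z),\qquad q=z^3+\sigma z^2+\sigma\tau z+m\tau,\qquad\delta=m^2\tau .
\]
By \eqref{eq:seven}, the polynomial $5hz^3+(3h+1)az+(2h+1)b$ vanishes at $z_1$ and $z_2$. It has no quadratic term, so it equals $5h(z^2-\sigma z+m)(z+\sigma)$. Hence
\begin{equation}\label{eq:pair}
(2h+1)b=5hm\sigma .
\end{equation}
At the three real roots we have $h_j=(z_j^2-1)/(z_j^2+1)$. Substituting this in \eqref{eq:seven} and reducing modulo $p$ shows that $(a+5)z^3+2bz^2+2az+b+5\delta$ vanishes at them. So this polynomial is $(a+5)q$, and
\[
(a+5)\sigma=2b,\qquad(a+5)\sigma\tau=2a,\qquad(a+5)m\tau=b+5m^2\tau .
\]
The first equation and \eqref{eq:pair} give $(2h+1)(a+5)=10hm$. The third, multiplied by $2h+1$, then gives $m\tau=-h\sigma$. The first two give $a=b\tau$, so $(2h+1)a=-5h^2\sigma^2$. Eliminating $a$ yields $h^2\sigma^2=2h+1-2hm$, that is,
\[
h^2(1+h)K=1-h-4h^2,\qquad K=\sigma^2/m=4\cos^2(\arg z_1).
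\]
Reflection in the equator preserves $K$, so the same equation holds with $-h$ in place of $h$. Subtracting gives $h(h^2K+1)=0$. Thus $h=0$, and the equation reads $0=1$. This contradiction completes the proof.
\end{proof}

\section{Conclusions and Future Work}

The critical configurations of at most six points can be found and classified by hand. The one delicate case is governed by a quadratic covariant, which also explains why every solution has a symmetry.

Lemmas~\ref{lem:psd} and~\ref{lem:mobius}, Proposition~\ref{prop:high} and the Hessian arguments for cones and sums hold for every $n$. For seven points they leave open only ranks three and four. We have not treated these ranks, apart from Theorem~\ref{thm:seven}. It would be interesting to know whether covariants of the binary septic give a similar reduction in rank three.

\end{document}
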